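\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prim}{Prim}

\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oinf}{\mathcal{O}_\infty}
\newcommand{\inv}{^{-1}}
\newcommand{\unit}{^{(0)}}
\newcommand{\eps}{\epsilon}

\allowdisplaybreaks

\title{Homotopy Rigidity for Type I $C^*$-Algebras and Pointwise Unitary Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
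We show that two homomorphisms from a separable $C^*$-algebra into a
separable type~I $C^*$-algebra with finite dimensional spectrum are
strongly asymptotically unitarily equivalent if and only if they are
joined by an ideal preserving homotopy. For nuclear domains the target
may also have $\Oinf$-stable layers, and nuclear algebras of this mixed
kind are determined by their ideal preserving homotopy type. We then
prove an approximate Stone--Weierstrass theorem. It implies that a
homomorphism of stable type~I algebras over a finite dimensional
spectrum can be deformed to an isomorphism as soon as it is an
isomorphism on $K_0$ of each simple subquotient. Its equivariant form
produces exterior equivalences between pointwise unitary actions of
group bundles. The spectrum is never assumed to be Hausdorff, and both
theorems fail without the hypothesis on dimension.
\end{abstract}

\maketitle

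\section*{Introduction}

The classification of locally unitary actions, due to Phillips and
Raeburn for groups \cite{pr80,pr84} and to Goehle for group bundles
\cite{goehle}, is an instance of a principle going back to Dixmier and
Douady \cite{dd}. If two objects attached to a type~I $C^*$-algebra
look alike in every irreducible representation, then only a homotopy
invariant can keep them from being conjugate. The proofs use local
trivializations and require a Hausdorff spectrum. Most type~I algebras,
and most type~I crossed products, do not have one, and we know from
\cite{bdf} that new invariants appear once a single point fails to be
closed. The goal of this paper is to establish the principle for all
separable type~I algebras with finite dimensional spectrum. We allow
composition series of any length, arbitrary multiplicities and
arbitrary Dixmier--Douady classes. The price is that unitary
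equivalence must be replaced by asymptotic unitary equivalence.

There are two main results. The first, Theorem~\ref{thm:unique}, is a
uniqueness theorem. If $B$ is such an algebra, $A$ is any separable
$C^*$-algebra and $\phi_t:A\to B$ is a homotopy for which the ideal
generated by each $\phi_t(a)$ does not depend on $t$, then the homotopy
is a limit of conjugations by a continuous family of unitaries. When
$A$ is nuclear, $B$ may be any transfinite extension of type~I algebras
of this kind and $\Oinf$-stable algebras. The second,
Theorem~\ref{thm:exist}, is an existence theorem. Kaplansky's
Stone--Weierstrass theorem says that a subalgebra $A$ of a type~I
algebra $B$ equals $B$ if the irreducible representations of $B$ stay
irreducible and inequivalent on $A$. We show that if this holds only up
to approximate unitary equivalence, then the inclusion is
asymptotically unitarily equivalent to an isomorphism. We prove this
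equivariantly for pointwise unitary actions of group bundles, where it
yields an exterior equivalence. Together the two theorems classify
isomorphisms of stable type~I algebras by homotopy classes of maps
which are invertible on $K_0$ of the simple subquotients
(Theorem~\ref{thm:class}).

The closest earlier work concerns the opposite end of the subject.
Phillips showed that homotopy implies asymptotic unitary equivalence
for Kirchberg algebras \cite{phillips}. Kirchberg's classification of
nonsimple $\Oinf$-stable algebras, as proved by Gabe \cite{gabe},
contains the ideal related version, and we use Gabe's theorem for the
$\Oinf$-stable layers. For general targets there is the uniqueness
theorem of Dadarlat and Eilers \cite{de}, in which an auxiliary
representation is added to both maps, and its recent strengthening by
Szab\'o \cite{szabo26}, in which the maps are instead assumed to be
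absorbing. In our type~I results nothing is added and nothing is
assumed to absorb. Indeed, the target may have finite dimensional
representations. The existence theorem is analogous to Dadarlat's
theorem on fibrewise $KK$-equivalences \cite{dadarlat}, and it extends
both the triviality theorem of \cite{dd} and the type~I case of the
isomorphisms furnished by Voiculescu's theorem \cite{voiculescu}.
Unlike the $KK$-theoretic results just mentioned, ours reduce
classification to homotopy without computing the homotopy classes.

The paper is organized in four sections. Section~\ref{sec:paths} sets
up a cutoff construction, a selection lemma, and the quantity which
drives the first proof. This is the oscillation of a homotopy. Its
virtue is that it can be controlled across a layer without being
multiplied by a constant, so that a transfinite induction becomes
possible. Section~\ref{sec:reps} solves the uniqueness problem in a
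single representation and shows that the space of solutions is weakly
contractible. Section~\ref{sec:homotopy} contains the uniqueness
theorem. In Section~\ref{sec:actions} we turn to subalgebras and
actions, prove the existence and classification theorems, and give
counterexamples in infinite dimension.

\section{Paths of Unitaries}
\label{sec:paths}

This section contains the two tools on which the rest of the paper
depends. One pushes a path of unitaries into an ideal, and the other
patches together solutions found in separate irreducible
representations.

\begin{remark}
Hilbert spaces are separable. So are $C^*$-algebras, apart from
multiplier algebras, sequence algebras and their obvious relatives.
Homomorphisms preserve adjoints, ideals are closed and two-sided, and a
{\em homotopy} is a point-norm continuous path of homomorphisms
indexed by $[0,1]$. We write $\widetilde{B}$ for $B$ with a new unit
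adjoined, $U(1+B)$ for the group of unitaries in
$1+B\subset\widetilde{B}$, and $\overline{\pi}$ for the extension of a
nondegenerate representation $\pi$ to the multiplier algebra.
\end{remark}

A composition series of $B$ is an increasing family of ideals
$\{I_\xi\}_{\xi\leq\kappa}$, indexed by ordinals and continuous at
limit ordinals, with $I_0=0$ and $I_\kappa=B$. Its {\em layers} are the
algebras $I_{\xi+1}/I_\xi$.

\begin{definition}
We say that $B$ is {\em tame} if it has a composition series whose
layers have continuous trace and spectra of finite covering dimension.
We say that $B$ is {\em admissible} if it has a composition series in
which each layer is either of this form or $\Oinf$-stable.
\end{definition}

\begin{remark}
Every type~I algebra has a composition series with continuous trace
layers \cite[Theorem 6.2.11]{pedersen}. Hence every type~I algebra of
finite topological dimension in the sense of \cite{bp} is tame, and
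this is what we mean by finite dimensional spectrum. We do not require
a common bound on the dimensions of the layers. Quotients and
stabilizations of tame algebras are tame.
\end{remark}

\begin{definition}
Homomorphisms $\phi,\psi:A\to B$ are {\em strongly asymptotically
unitarily equivalent} if there is a norm continuous path
$\{u_r\}_{r\geq0}$ in $U(1+B)$ with $u_0=1$ such that
$u_r\phi(a)u_r^*\to\psi(a)$ for all $a\in A$.
\end{definition}

Let $\Omega(B)$ be the group of norm continuous paths
$v:[0,1]\to U(1+B)$ with $v_0=1$, with the uniform metric. It is
contractible via $v_t\mapsto v_{\mu t}$, and a surjection $B\to B/J$
induces a surjection $\Omega(B)\to\Omega(B/J)$. For a $C^*$-algebra $C$
we put $C_\infty=\ell^\infty(C)/c_0(C)$.

The next lemma is a form of the Connes--Higson construction \cite{ch}.
Cutting off unitary paths along a quasicentral approximate unit
\cite{arveson} is a familiar device in uniqueness theorems; see
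\cite{gs,szabo26}.

\begin{lemma}
\label{lem:cutoff}
Let $I$ be an ideal in a unital $C^*$-algebra $E$, let $\{e_n\}$ be an
approximate unit for $I$ which is quasicentral in $E$, and let $Z$ be
compact and metrizable. There is a unital homomorphism
\[
\Theta:C([0,1]\times Z,E)\to C(Z,E)_\infty,\qquad
\Theta(f\otimes x)=(f(e_n)x)_n,
\]
where $f\in C[0,1]$ and $x\in C(Z,E)$. It has the following properties.
\begin{enumerate}
\item For every $h$ we have
$\|\Theta(h)\|\leq\max\{\sup_z\|h(1,z)\|,\
\sup_{\lambda,z}\|h(\lambda,z)+I\|\}$.
\item Suppose $Z_0\subset Z$ is closed and $h$ is a unitary which equals
$1$ on $\{0\}\times Z$ and on $[0,1]\times Z_0$. Then $\Theta(h)$ is
represented by continuous maps $h_n:Z\to U(1+I)$ which equal $1$ on
$Z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positive contraction $(e_n)_n$ commutes with $C(Z,E)$, so $\Theta$
exists. If $f(1)=0$ and $x\in C(Z,I)$ then $f(e_n)x\to0$. Thus $\Theta$
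vanishes on $C_0([0,1)\times Z,I)$, and the right side of the
inequality in (1) is the norm of $h$ modulo this ideal. In (2) the
element $h-1$ lies in $C_0(0,1]\otimes C_0(Z\setminus Z_0,E)$. Hence
$\Theta(h)$ is represented by a sequence in $1+C_0(Z\setminus Z_0,I)$.
Its terms are asymptotically unitary, and we take their polar parts.
\end{proof}

The construction commutes with pulling back along continuous maps
$Z'\to Z$. Therefore an algebraic expression in the $h_n$, evaluated at
several points of $Z$, represents $\Theta$ applied to the same
expression in $h$. We use this without comment. Here is a first
application.

\begin{lemma}
\label{lem:lift}
Let $I$ be an ideal in $B$, let $F\subset B$ be finite, and suppose
$v\in\Omega(B)$ satisfies $\|[v_t,a]+I\|<\eps$ for all $t$ and all
$a\in F$. Then there is $v'\in\Omega(B)$, equal to $v$ modulo $I$, such
that $\|[v'_t,a]\|<\eps$ for all $t$ and all $a\in F$.
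\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cutoff}(2) to
$h(\lambda,t)=v_t^*v_{(1-\lambda)t}$, with $Z=[0,1]$ and $Z_0=\{0\}$.
The paths $v^n=vh_n$ represent $\Theta(k)$, where
$k(\lambda,t)=v_{(1-\lambda)t}$. The function $[k,a]$ vanishes at
$\lambda=1$ and has norm less than $\eps$ modulo $I$. By
Lemma~\ref{lem:cutoff}(1) we may take $v'=v^n$ for large $n$.
\end{proof}

\begin{definition}
Fix a finite set $F\subset A$. The {\em oscillation} of a homotopy
$\phi_t:A\to E$ is
\[
\osc(\phi)=\max\{\|\phi_s(a)-\phi_t(a)\|:a\in F,\ s,t\in[0,1]\}.
\]
If $I$ is an ideal in $E$ then $\osc_I(\phi)$ is the oscillation of the
induced homotopy into $E/I$. For $v\in\Omega(E)$ we let $\phi^v$ be the
homotopy $\phi^v_t(a)=v_t^*\phi_t(a)v_t$.
\end{definition}

Note that $(\phi^v)^w=\phi^{vw}$, and that $\osc(\phi^v)<\eps$ implies
$\|v_t\phi_0(a)v_t^*-\phi_t(a)\|<\eps$ for $a\in F$. For
$u\in\Omega(E)$ and $\lambda\in[0,1]$ we define the stopped path
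$u[\lambda]_t=u_{\min(t,\lambda)}$.

\begin{lemma}
\label{lem:stop}
Let $E$ be unital, $\phi_t:A\to E$ a homotopy, and $u\in\Omega(E)$.
\begin{enumerate}
\item For all $\lambda$ we have
$\osc(\phi^{u[\lambda]})\leq\osc(\phi)+\osc(\phi^u)$.
\item Let $I$ be an ideal in $E$ and let $g_n\in\Omega(I)$ be obtained
by applying Lemma~\ref{lem:cutoff}(2) to $g(\lambda,t)=u[\lambda]_t$.
Then $\limsup_n\osc(\phi^{g_n})\leq\osc_I(\phi)+\osc(\phi^u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,\lambda]$ the homotopy $\phi^{u[\lambda]}$ agrees with $\phi^u$,
and on $[\lambda,1]$ it is the conjugate of $\phi$ by a fixed unitary.
This gives (1). For (2), apply Lemma~\ref{lem:cutoff}(1) to the
function
$(\lambda,s,t)\mapsto\phi^{u[\lambda]}_s(a)-\phi^{u[\lambda]}_t(a)$.
At $\lambda=1$ it is bounded by $\osc(\phi^u)$, and modulo $I$ it is
bounded by (1) applied in $E/I$.
\end{proof}

We now come to patching. A space is {\em weakly contractible} if it is
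nonempty and every map into it from a sphere extends over the ball.
Suppose $I$ has continuous trace and spectrum $Y$. We choose a
representation $\pi_y$ for each $y\in Y$, let $Y^+=Y\cup\{\infty\}$ be
the one point compactification, and put $\pi_\infty=0$ on $I$. Then
$(y,c)\mapsto\|\pi_y(c)\|$ is continuous on $Y^+\times I$. The
selection used below is a special case of a theorem of Uspenskij
\cite{uspenskij}. We include the short argument.

\begin{lemma}
\label{lem:select}
Suppose $I$ has continuous trace and finite dimensional spectrum $Y$.
Let $O\subset Y^+\times\Omega(I)$ be an open set whose slices $O(y)$
are weakly contractible, and suppose that membership of $v$ in $O(y)$
depends only on $\pi_y(v)$. Then some $v\in\Omega(I)$ lies in $O(y)$
for every $y\in Y^+$.
\end{lemma}

\begin{proof}
We claim that for each $k$ there is a finite open cover $\mcal{U}$ of
$Y^+$ and a continuous map $g$ from the $k$-skeleton of its nerve to
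$\Omega(I)$ such that $g(\sigma)\subset O(y)$ whenever $y$ belongs to
all the vertices of the simplex $\sigma$. For $k=0$ this follows from
compactness.

Given $\mcal{U}$ and $g$, choose closed sets $C_U\subset U$ whose
interiors cover $Y^+$, and let $\sigma_y$ be the simplex
$\{U:y\in C_U\}$. The restriction of $g$ to the $k$-skeleton of
$\sigma_y$ extends to a map $g_y$ from the cone on this skeleton into
$O(y)$. There is a neighborhood $N_y$ of $y$ such that, for
$y'\in N_y$, the image of $g_y$ lies in $O(y')$ and
$\sigma_{y'}\subset\sigma_y$. Choose a finite open cover $\mcal{V}$
such that each $V\in\mcal{V}$ lies in some $N_{y(V)}$ and in some
$C_{r(V)}$. Then $r$ is a simplicial map of nerves, and $g\circ r$ has
the required property on the $k$-skeleton. If $\tau$ is a
$(k+1)$-simplex with a vertex $V$, then $r(\tau)\subset\sigma_{y(V)}$.
So $g\circ r$ extends over $\tau$ through $g_{y(V)}$, and the claim
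follows.

Take $k=\dim Y^+$ and refine $\mcal{U}$ to a cover of order at most
$k+1$. A partition of unity then gives a continuous map
$s:Y^+\to\Omega(I)$ with $s(y)\in O(y)$. Since $I$ is a
$C(Y^+)$-algebra, $f\otimes c\mapsto f\cdot c$ is a homomorphism
$C(Y^+,I)\to I$. It takes $s$ to a path $v\in\Omega(I)$ with
$\pi_y(v)=\pi_y(s(y))$ for all $y$.
\end{proof}

\section{Paths of Representations}
\label{sec:reps}

In this section we study a homotopy of representations on one Hilbert
space. We need Voiculescu's theorem \cite{voiculescu,arveson} in the
following form. If $R_0$ and $R_1$ are nondegenerate representations of
a separable $C^*$-algebra and $R_1$ vanishes on $R_0\inv(\K)$, then
$R_0\oplus R_1$ is approximately unitarily equivalent to $R_0$. In
particular, any two faithful unital representations of infinite
multiplicity are approximately unitarily equivalent, and every unital
representation embeds approximately in each of them.

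Throughout the section $A$ is unital and nuclear, and
$\psi_t:A\to B(H)$ is a homotopy of unital representations such that
neither $\ker\psi_t$ nor $J=\psi_t\inv(\K(H))$ depends on $t$. We fix a
finite set $F\subset A$.

\begin{prop}
\label{prop:point}
For every $\eta>0$ there is a norm continuous path of unitaries
$u_t\in B(H)$ with $u_0=1$ and $\osc(\psi^u)<\eta$.
\end{prop}

\begin{proof}
We may assume that the $\psi_t$ are faithful, so that $J$ is an algebra
of compact operators. Recall that a homotopy of homomorphisms from a
finite dimensional algebra is implemented by a norm continuous path of
unitaries starting at $1$. This settles the case $J=A$, and we assume
$J\neq A$.

We work in the following $C^*$-category. The objects are homotopies of
unital representations of $A$. A morphism from $\alpha$ to $\alpha'$ is
a bounded sequence of norm continuous paths of operators $X^n_t$ such
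that
\[
\lim_n\sup_t\|X^n_t\alpha_t(a)-\alpha'_t(a)X^n_t\|=0
\quad\text{for all $a\in A$,}
\]
taken modulo null sequences. We adjoin the ranges of projections as
objects, and write $\cong$ for unitary isomorphism. Let $Q$ be the
constant homotopy $\psi_0$. It suffices to show that $Q\cong\psi$.
Indeed, a unitary morphism is represented by unitary paths $X^n_t$, and
then $u_t=X^n_t(X^n_0)^*$ works for large $n$. Let $\Sigma$ be the
constant homotopy given by a faithful unital representation of $A/J$ of
infinite multiplicity. We identify $\Sigma$ with $\Sigma\oplus\Sigma$
and with its infinite multiple $\Sigma^\infty$.

Step {\bf 1}: We show that $\psi\cong\psi\oplus\Sigma$. Let $D$ be
generated by $\K(H)$ and all the $\psi_t(A)$, let $\Pi$ be a faithful
unital representation of $D/\K(H)$ of infinite multiplicity, and put
$\theta_t=\Pi\circ\psi_t$. Voiculescu's theorem for $D$ gives an
isometric morphism $\theta\to\psi$. Each $\theta_s$ is approximately
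unitarily equivalent to $\Sigma$. Given a finite subset of $A$ and
$\delta>0$, choose a partition of unity $f_1,\dots,f_N$ on $[0,1]$ and
points $s_i$ such that $\theta_t$ is within $\delta$ of $\theta_{s_i}$
on the finite set whenever $f_i(t)\neq0$. Choose unitaries $V_i$
intertwining $\Sigma$ with $\theta_{s_i}$ to within $\delta$. Then the
column $(f_i(t)^{1/2}V_i)_i$ is an isometry which intertwines $\Sigma$
with $\theta_t^{\oplus N}\cong\theta_t$ to within $2\delta$. Thus
$\Sigma$ is a direct summand of $\psi$, and the assertion follows from
$\Sigma\cong\Sigma\oplus\Sigma$. In the same way
$Q\cong Q\oplus\Sigma$.

Step {\bf 2}: The ideal $J$ has an increasing approximate unit of
projections $p$ with $pJp$ finite dimensional. Let $\{e_n\}$ be an
approximate unit made of convex combinations of these which is
quasicentral in $A$. We construct a morphism $T:\psi\to Q$ with
\begin{equation}
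\label{eq:T}
T^*T=(\psi_t(e_n))_n,\qquad TT^*=(\psi_0(e_n))_n.
\end{equation}
Choose projections $p_n$ as above with $e_n\in p_nJp_n$ and
$\|(1-p_n)ae_n^{1/2}\|\to0$ for all $a\in A$. Let $w^n$ be a unitary
path with $\psi_t=\Ad w^n_t\circ\psi_0$ on $p_nJp_n$, and put
\[
T^n_t=(w^n_t)^*\psi_t(e_n^{1/2})=\psi_0(e_n^{1/2})(w^n_t)^*.
\]
Both $e_n^{1/2}a$ and $ae_n^{1/2}$ are asymptotically equal to
$p_nae_n^{1/2}\in p_nJp_n$. Hence $T$ is a morphism, and \eqref{eq:T}
is clear.

Step {\bf 3}: We construct a morphism $R:\psi\to\Sigma$ with
$R^*R=1-T^*T$. By the Choi--Effros theorem \cite{ce} there is a unital
completely positive map $\sigma:A\to A$ which vanishes on $J$ and
induces the identity on $A/J$. For $s\in[0,1]$ let $(\Sigma_s,V_s)$ be
the minimal Stinespring dilation of $\psi_s\circ\sigma$. Then $V_s$ is
an isometry, $\Sigma_s$ vanishes on $J$, and
\[
|\Sigma_s(a)V_s-V_s\psi_s(a)|^2=\psi_s(j_a),\qquad
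j_a=\sigma(a^*a)-\sigma(a)^*a-a^*\sigma(a)+a^*a\in J.
\]
Put $c_n=(1-e_n)^{1/2}$, and let $\{F_n\}$ be increasing finite sets
with dense union in $A$. Composing $V_s$ with an approximate embedding
of $\Sigma_s$ in $\Sigma$, we obtain isometries $V_{s,n}$ such that
\[
\|(\Sigma(a)V_{s,n}-V_{s,n}\psi_s(a))\psi_s(c_n)\|
\leq\|c_nj_ac_n\|^{1/2}+1/n\quad\text{for $a\in F_n$.}
\]
The right side tends to zero and does not depend on $s$. For each $n$
choose a partition of unity $\{f_i\}$ and points $s_i$ such that
$\psi_t$ is within $1/n$ of $\psi_{s_i}$ on $F_n\cup\{c_n\}$ whenever
$f_i(t)\neq0$. Let $R^n_t$ be the column
$(f_i(t)^{1/2}V_{s_i,n}\psi_t(c_n))_i$. Since $[c_n,a]\to0$, this
defines the desired morphism. Evaluating at $t=0$ gives a morphism
$R':Q\to\Sigma$ with $(R')^*R'=1-TT^*$.

Step {\bf 4}: The column $W=(T,R)$ is an isometric morphism
$\psi\to Q\oplus\Sigma$. Let $C$ be the range of $q=1-WW^*$, so that
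$\psi\oplus C\cong Q\oplus\Sigma$. Represent the morphisms faithfully
on Hilbert spaces. If $(\xi,\zeta)$ is in the range of $q$ then
$T^*\xi=-R^*\zeta$, and so
\[
\|\xi\|^2=\|T^*\xi\|^2+\|R'\xi\|^2\leq\|\zeta\|^2+\|R'\xi\|^2.
\]
Therefore $R'\oplus1:Q\oplus\Sigma\to\Sigma\oplus\Sigma$ is bounded
below on $C$. By polar decomposition $C$ is isomorphic to the range of
a projection $q'$ on $\Sigma$. If $z$ is the unilateral shift, then
$q'\otimes z+(1-q')\otimes1$ is an isometric endomorphism of
$\Sigma^\infty$ whose cokernel is isomorphic to $C$. Thus
$C\oplus\Sigma\cong\Sigma$, and finally
\[
\psi\cong\psi\oplus\Sigma\cong\psi\oplus C\oplus\Sigma
\cong Q\oplus\Sigma\oplus\Sigma\cong Q.\qedhere
\]
\end{proof}

The unitaries just found are not compact perturbations of the identity.
If we insist that they be, then the oscillation in the Calkin algebra
is an obstruction. It is the only one, in a strong sense.

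\begin{prop}
\label{prop:contract}
If $\osc_{\K(H)}(\psi)<\eps$ then
$O=\{v\in\Omega(\K(H)):\osc(\psi^v)<\eps\}$ is weakly contractible.
\end{prop}

\begin{proof}
Let $z\mapsto v^z$ be a map from a sphere $Z$, possibly empty, into
$O$. Choose $\eta>0$ such that $\osc_{\K(H)}(\psi)+\eta<\eps$ and
$\osc(\psi^{v^z})+\eta<\eps$ for all $z$. Let $u$ be given by
Proposition~\ref{prop:point}. We apply Lemma~\ref{lem:cutoff} to the
ideal $\K(H)$ in the algebra generated by $\K(H)$, the $u_t$ and the
$\psi_t(A)$. The paths $g_n$ of Lemma~\ref{lem:stop}(2) satisfy
$\limsup_n\osc(\psi^{g_n})<\eps$. Hence, for large $n$, the set $O$
contains a ball about $g_n$ whose radius does not depend on $n$. In
particular $O$ is nonempty.

Put $w^z=(v^z)^*u$ and $h(\lambda,\mu,z,t)=w^z[\lambda\mu]_t$ for
$\mu\in[0,1]$. Lemma~\ref{lem:cutoff}(2) gives continuous maps
$h_n:[0,1]\times Z\to\Omega(\K(H))$ with $h_n(0,z)=1$. By
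Lemma~\ref{lem:stop}(1), applied to $\psi^{v^z}$ and $w^z$,
\[
\osc\bigl(\psi^{v^zw^z[\lambda\mu]}\bigr)
\leq\osc(\psi^{v^z})+\eta<\eps.
\]
Since $\Theta$ is contractive, for large $n$ the paths $v^zh_n(\mu,z)$
lie in $O$ for all $\mu$ and $z$. They form a homotopy starting at the
given map. At $\mu=1$ we have
\[
v^z_th(\lambda,1,z,t)-u[\lambda]_t
=\bigl(v^z_t(v^z[\lambda]_t)^*-1\bigr)u[\lambda]_t,
\]
which is compact for all $\lambda$ and zero for $\lambda=1$. By
Lemma~\ref{lem:cutoff}(1), $\|v^zh_n(1,z)-g_n\|\to0$ uniformly in $z$.
Small balls about $g_n$ are contracted by
$v\mapsto g_n\exp(\mu\log(g_n^*v))$, so the given map is null homotopic
in $O$.
\end{proof}

\section{Ideal Preserving Homotopies}
\label{sec:homotopy}

We now assemble these pointwise solutions, first over one layer and
then over a whole composition series.

\begin{definition}
A homotopy $\phi_t:A\to E$ is {\em ideal preserving} if the ideal
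generated by $\phi_t(a)$ is independent of $t$ for each $a\in A$.
Equivalently, $\phi_t\inv(J)$ is independent of $t$ for each ideal $J$,
or just for each primitive ideal $J$.
\end{definition}

This property survives composition with any homomorphism out of $E$,
and also conjugation by a unitary path.

\begin{prop}
\label{prop:layer}
Let $\phi_t:A\to E$ be an ideal preserving homotopy of unital
homomorphisms, where $A$ is nuclear, and let $F\subset A$ be finite.
Let $I$ be an ideal in $E$ which either has continuous trace and finite
dimensional spectrum or is $\Oinf$-stable. If $\osc_I(\phi)<\eps$, then
$\osc(\phi^v)<\eps$ for some $v\in\Omega(I)$.
\end{prop}

\begin{proof}
Suppose first that $I$ has continuous trace and spectrum $Y$, and put
$\eps'=\osc_I(\phi)$. Define $\delta(\infty,v)=\eps'$ and
\[
\delta(y,v)=\max\{\eps',\osc(\overline{\pi}_y\circ\phi^v)\}
\quad\text{for $y\in Y$.}
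\]
If $\|b+I\|\leq\eps'$ then $(|b|-\eps')_+\in I$ and
$\max\{\eps',\|\overline{\pi}_y(b)\|\}=\eps'+\|\pi_y((|b|-\eps')_+)\|$.
It follows that $\delta$ is continuous on $Y^+\times\Omega(I)$. Let
$O=\{\delta<\eps\}$. The slice $O(\infty)=\Omega(I)$ is contractible.

Fix $y\in Y$. The preimage of the compact operators under
$\overline{\pi}_y$ is an ideal of $E$ containing $I$. Hence
$\psi=\overline{\pi}_y\circ\phi$ satisfies the hypotheses of
Proposition~\ref{prop:contract}, and $O(y)$ is the preimage of a weakly
contractible set $O'$ under the surjection
$\pi_y:\Omega(I)\to\Omega(\K)$. Let $f$ map the boundary of a ball $D$
into $O(y)$. Extend $f$ to $f':D\to\Omega(I)$ and extend $\pi_y\circ f$
to $g:D\to O'$. Then $g\,\pi_y(f')^*$ is an element of
$\Omega(C_0(D^\circ,\K))$, so it lifts to
$k\in\Omega(C_0(D^\circ,I))$. The map $kf'$ extends $f$ and takes
values in $O(y)$. Thus $O(y)$ is weakly contractible.
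Lemma~\ref{lem:select} gives $v$ with $\delta(y,v)<\eps$ for all $y$,
and $\osc(\phi^v)=\max_{y\in Y^+}\delta(y,v)<\eps$.

Now suppose that $I$ is $\Oinf$-stable, and let $m:E\to M(I)$ be the
canonical map. By \cite[Theorem B]{fs}, every separable subalgebra of
$M(I)$ lies in a separable $\Oinf$-stable one. Let $D$ be such an
algebra containing $m(E)$, and put $C=C([0,1],D)$. The maps
$\Phi_s:A\to C$ given by $\Phi_s(a)(t)=m(\phi_{st}(a))$ form an ideal
preserving homotopy. We use the following case of
\cite[Theorem F]{gabe}. Unital, nuclear, $X$-full homomorphisms from a
separable, exact, lower semicontinuous $X$-$C^*$-algebra to a
separable, unital, $\Oinf$-stable $X$-$C^*$-algebra are asymptotically
unitarily equivalent if they have the same class in
$KK_{\mathrm{nuc}}(X)$. Take $X=\Prim C$, and for $V\subset X$ open let
$A(V)$ be the preimage under $\Phi_s$ of the corresponding ideal of
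$C$. This is independent of $s$, it makes $A$ lower semicontinuous, and
it makes each $\Phi_s$ $X$-full. The classes of $\Phi_0$ and $\Phi_1$
agree by homotopy invariance.

So there are unitaries $u\in C$ which conjugate $\Phi_0$ arbitrarily
close to $\Phi_1$ on $F$. Replacing $u_t$ by $u_tu_0^*$, we find
$u\in\Omega(D)$ with $\osc((m\circ\phi)^u)<\eps-\osc_I(\phi)$.
Lemma~\ref{lem:stop}(2), applied to the ideal $I$ in $D$, gives
$v\in\Omega(I)$ with $\osc(m\circ\phi^v)<\eps$. Since $E$ embeds in
$D\oplus E/I$, we are done.
\end{proof}

Because the same $\eps$ appears in the hypothesis and the conclusion of
Proposition~\ref{prop:layer}, we can cross any number of layers. We
state the result for maps into the multiplier algebra, so that it
covers Cuntz pairs as well.

\begin{theorem}
\label{thm:unique}
Let $B$ be admissible and let $\phi_t:A\to M(B)$ be a homotopy such
that $\phi_t(a)-\phi_0(a)\in B$ for all $t$ and $a$. Suppose that
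$\ker(\overline{\pi}\circ\phi_t)$ is independent of $t$ for each
irreducible representation $\pi$ of $B$. Assume either that $A$ is
nuclear, or that $B$ is tame and $\phi_0(A)\subset B$. Then there is a
continuous map $u:[0,\infty)\times[0,1]\to U(1+B)$ with
$u_{0,t}=u_{r,0}=1$ such that
\[
\lim_{r\to\infty}\sup_t\|u_{r,t}\phi_0(a)u_{r,t}^*-\phi_t(a)\|=0
\quad\text{for all $a\in A$.}
\]
\end{theorem}

\begin{proof}
The $\phi_t$ have a common kernel. In the second case the quotient of
$A$ by this kernel embeds in $B$, so it is type~I and hence nuclear.
Thus we may assume that $A$ is nuclear. Extend the $\phi_t$ unitally to
$\widetilde{A}$. The hypothesis on kernels persists. Indeed, if
$\overline{\pi}(\phi_s(a))=1$ for one $s$, then $a$ is a projection
modulo the common kernel of the $\overline{\pi}\circ\phi_t$. So
$\overline{\pi}(\phi_t(a))$ is a norm continuous path of projections
through $1$, and it is constant. We may therefore take $A$ and $\phi_t$
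to be unital. Put $E=\phi_0(A)+B$. An irreducible representation of $E$
either vanishes on $B$ or is of the form $\overline{\pi}$, so $\phi$ is
an ideal preserving homotopy into $E$.

Fix a finite set $F\subset A$ and $\eps>0$, and let $\{I_\xi\}$ be an
admissible composition series for $B$. Since $\osc_B(\phi)=0$, there is
a least ordinal $\xi$ such that $\osc_{I_\xi}(\phi^v)<\eps$ for some
$v\in\Omega(B)$. It is not a limit ordinal, because in that case the
norms modulo $I_\zeta$, for $\zeta<\xi$, decrease to the norm modulo
$I_\xi$ uniformly on compact sets. Suppose $\xi=\zeta+1$. Apply
Proposition~\ref{prop:layer} to $\phi^v$ and the ideal $I_\xi/I_\zeta$
in $E/I_\zeta$, and lift the resulting path to $w\in\Omega(B)$. Then
$\osc_{I_\zeta}(\phi^{vw})<\eps$, which contradicts minimality. Hence
$\xi=0$ and $\osc(\phi^v)<\eps$.

Let $\{F_n\}$ be increasing finite sets with dense union in $A$. Put
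$v^0=1$, and for $n\geq1$ choose $v^n\in\Omega(B)$ with
\begin{equation}
\label{eq:vn}
\|v^n_t\phi_0(a)(v^n_t)^*-\phi_t(a)\|<2^{-n}
\quad\text{for $a\in F_n$ and $t\in[0,1]$.}
\end{equation}
For $n\geq1$ the path $z^n=(v^n)^*v^{n+1}$ commutes with $\phi_0(F_n)$
to within $2^{1-n}$. Define $u_{n+\lambda,t}=v^n_tz^n_{\lambda t}$ for
$n\geq0$ and $\lambda\in[0,1]$. This is continuous, and for $n\geq1$ it
conjugates $\phi_0$ to within $3\cdot2^{-n}$ of $\phi_t$ on $F_n$.
\end{proof}

\begin{corr}
\label{cor:unique}
Suppose that $B$ is tame, or that $B$ is admissible and $A$ is nuclear.
Two homomorphisms $A\to B$ are strongly asymptotically unitarily
equivalent if and only if they are joined by an ideal preserving
homotopy.
\end{corr}

\begin{proof}
One direction is Theorem~\ref{thm:unique}. For the other, reparametrize
$\Ad u_r\circ\phi$ by $[0,1)$ and add its limit. The norm of each
element in each irreducible representation of $B$ is constant along
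this homotopy.
\end{proof}

\begin{corr}
\label{cor:rigid}
Let $A$ and $B$ be nuclear and admissible. Suppose there are
homomorphisms $\phi:A\to B$ and $\psi:B\to A$ such that
$\psi\circ\phi$ and $\phi\circ\psi$ are joined to the identity maps by
ideal preserving homotopies. Then $A$ and $B$ are isomorphic.
\end{corr}

\begin{proof}
Combine Corollary~\ref{cor:unique} with Elliott's intertwining argument
\cite[Corollary 2.3.4]{rordam}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:rigid} requires neither stability nor a unit, and
the finite and infinite layers may alternate in any order. For example,
it applies to nuclear algebras with finitely many ideals whose simple
subquotients are elementary or purely infinite.
\end{remark}

Another consequence is a homotopy lifting theorem in which no
projectivity is asked of the domain.

\begin{corr}
Let $J$ be an ideal in a tame algebra $B$ and let $\phi:A\to B$ be a
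homomorphism. Every ideal preserving homotopy into $B/J$ which starts
at the image of $\phi$ lifts to an ideal preserving homotopy into $B$
which starts at $\phi$.
\end{corr}

\begin{proof}
Choose $v^n$ and $z^n$ in $\Omega(B/J)$ as in \eqref{eq:vn}. By
Lemma~\ref{lem:lift} each $z^n$ has a lift $y^n\in\Omega(B)$ which, for
$n\geq1$, commutes with $\phi(F_n)$ to within $2^{1-n}$. Then
$\Ad(y^0_t\cdots y^n_t)(\phi(a))$ converges uniformly in $t$ for each
$a$, and the limit is the required homotopy.
\end{proof}

\section{Pointwise Unitary Actions}
\label{sec:actions}

So far we have compared homomorphisms which were already given. In this
section we produce isomorphisms, and we do so in the presence of an
action. The starting point is Kaplansky's theorem
\cite[Proposition 11.1.6]{dixmier}. A subalgebra $A\subset B$ is called
{\em rich} if the irreducible representations of $B$ restrict to
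irreducible representations of $A$, with inequivalent ones remaining
inequivalent. The theorem states that a type~I algebra has no proper
rich subalgebra.

\begin{definition}
A $C^*$-subalgebra $A$ of a type~I algebra $B$ is {\em almost rich} if
\begin{enumerate}
\item for each irreducible representation $\pi$ of $B$, the restriction
$\pi|_A$ is approximately unitarily equivalent to an irreducible
representation, and
\item inequivalent irreducible representations of $B$ have restrictions
with different kernels.
\end{enumerate}
\end{definition}

If $J$ is an ideal in $B$, then $A/(A\cap J)$ is almost rich in $B/J$
whenever $A$ is almost rich in $B$.

\begin{lemma}
\label{lem:structure}
Let $A$ be almost rich in $B$ and let $\pi$ be an irreducible
representation of $B$ on $H$.
\begin{enumerate}
\item There is a subspace $H_0\neq0$ with $\pi(A)\cap\K(H)=\K(H_0)$.
The subrepresentation $\pi_0$ of $\pi|_A$ on $H_0$ is irreducible and
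has the same kernel as $\pi|_A$.
\item If $I$ is an ideal in $B$ and $\pi(I)\neq0$, then
$\pi_0(A\cap I)\neq0$.
\item If $I$ is a liminal ideal in $B$, then $A\cap I$ is hereditary in
$I$, and $\pi(A\cap I)=\K(H_0)$ whenever $\pi(I)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part {\bf (1)}: The algebra $A$ is type~I, so the range of each of its
irreducible representations contains a rank one projection. By
approximate equivalence so does $\pi(A)$. Let $\xi$ span its range and
let $H_0$ be the closure of $\pi(A)\xi$. Then $\K(H_0)$ is an ideal in
$\pi(A)$ and $\pi_0$ is irreducible. The algebra $\pi(A)$ is prime, so
restriction to $H_0$ is injective on it. This gives the remaining
assertions.

Part {\bf (2)}: Suppose $\pi_0(A\cap I)=0$. Intersection with $A$
commutes with closures of increasing unions of ideals. So there is an
ideal $J\supset I$ which is maximal subject to $\pi_0(A\cap J)=0$. By
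extending a pure state of $A/(A\cap J)$ we find an irreducible
representation $\pi'$ of $B$ which vanishes on $J$ and whose
restriction to $A$ contains $\pi_0$. The ideal $J'=(\pi')\inv(\K)$
strictly contains $J$, so $\pi_0(A\cap J')\neq0$. By (1), the range of
$\pi'(A\cap J')$ lies in the space of $\pi'_0$. Hence $\pi_0$ is
equivalent to $\pi'_0$, and $\pi|_A$ and $\pi'|_A$ have the same
kernel. Then $\pi$ is equivalent to $\pi'$, which is absurd since
$\pi'(I)=0$.

Part {\bf (3)}: If $\pi(I)\neq0$, then $\pi(A\cap I)$ is a nonzero
ideal in $\K(H_0)$ and so equals it. It follows that $A\cap I$ is rich
in the hereditary subalgebra of $I$ that it generates, and Kaplansky's
theorem applies.
\end{proof}

Let $S$ be a second countable, locally compact Hausdorff group bundle
with bundle map $p$. Its fibres need not be abelian. We follow
\cite{goehle} for dynamical systems $(B,S,\beta)$. In particular $B$ is
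a $C_0(S\unit)$-algebra, and each irreducible representation $\pi$
factors through the fibre $B(x)$ over a point $x=q(\pi)$ which depends
continuously on $\pi$. An action $\gamma$ is {\em exterior equivalent}
to $\beta$ if $\gamma_s=\Ad w_s\circ\beta_s$ for unitaries
$w_s\in M(B(p(s)))$ such that $w_{st}=w_s\beta_s(w_t)$ and
$(s,b)\mapsto w_sb$ is continuous.

\begin{definition}
The action $\beta$ is {\em pointwise unitary} if for each irreducible
representation $\pi$, with $x=q(\pi)$, there is a unitary
representation $U$ of $S_x$ making $(\pi,U)$ covariant. An invariant
$C_0(S\unit)$-subalgebra $A\subset B$ is then {\em almost rich for
$\beta$} if it is almost rich and, for each such pair $(\pi,U)$, the
integrated representation of $A(x)^\sim\rtimes S_x$ has primitive
kernel.
\end{definition}

\begin{remark}
If $A$ contains an approximate unit for $B$, then the unitization can
be omitted. The extra condition then says that the irreducible
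representation $\pi\rtimes U$ pulls back to a representation of
$A(x)\rtimes S_x$ with primitive kernel. If $S$ is a single point, the
condition is automatic.
\end{remark}

\subsection{Existence}

Our aim is the following

\begin{theorem}
\label{thm:exist}
Let $(B,S,\beta)$ be a pointwise unitary dynamical system with $B$
tame. Suppose $A\subset B$ is almost rich for $\beta$, and let $\alpha$
be the restricted action. Then the inclusion is strongly asymptotically
unitarily equivalent to a $C_0(S\unit)$-linear isomorphism
$\psi:A\to B$ such that $\psi\circ\alpha\circ\psi\inv$ is exterior
equivalent to $\beta$.
\end{theorem}

We keep these hypotheses until the theorem is proved. Every ideal of
$B$ is invariant, and the hypotheses pass to quotients of $B$. For
$L\subset S$ compact, let $B_L$ be the algebra of continuous sections
over $L$ of the pullback bundle, which is a quotient of $C(L,B)$.
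Define homomorphisms $\iota,\beta_L:B\to B_L$ by
\[
\iota(b)(s)=b(p(s)),\qquad\beta_L(b)(s)=\beta_s(b(p(s))).
\]
Extend them to the unitizations and put
$|b|_L=\|\beta_L(b)-\iota(b)\|$. If $I$ is an ideal then
$(B/I)_L=B_L/I_L$. Both $\iota$ and $\beta_L$ take an approximate unit
for $I$ to one for $I_L$, so their difference tends to zero weakly on
it. Taking convex combinations, as in \cite[Lemma 1.4]{kasparov}, we
obtain a quasicentral approximate unit $\{e_n\}$ for $I$ with
$|e_n|_L\to0$. This argument applies to any invariant ideal in any
dynamical system.

\begin{lemma}
\label{lem:eqlift}
In Lemma~\ref{lem:lift}, suppose also that $|v_t|_L<\eps$ holds in
$B/I$ for all $t$. Then $v'$ can be chosen so that $|v'_t|_L<\eps$ for
all $t$.
\end{lemma}

\begin{proof}
Use an approximate unit with $|e_n|_L\to0$ in the proof of
Lemma~\ref{lem:lift}. The sequence $\iota(e_n)$ is a quasicentral
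approximate unit for $I_L$ in $B_L$. Let $\Theta_L$ be the associated
homomorphism. Since $\beta_L(e_n)-\iota(e_n)\to0$, the sequence
$\beta_L(v^n)-\iota(v^n)$ represents
$\Theta_L(\beta_L\circ k-\iota\circ k)$. The function inside vanishes
at $\lambda=1$ and has norm less than $\eps$ modulo $I_L$. Now apply
Lemma~\ref{lem:cutoff}(1).
\end{proof}

As before, we first solve the problem in one representation.

\begin{lemma}
\label{lem:rotate}
Let $(\pi,U)$ be a covariant pair over $x$, with $\pi$ irreducible on
$H$. Given a finite set $F\subset A$, compact sets $L\subset S_x$ and
$C\subset\K(H)$, and $\eta>0$, there is a compact skew-adjoint operator
$X$ such that
\[
\|[X,\pi(a)]\|<\eta,\qquad\|[X,U_s]\|<\eta,\qquad
\dist(e^{-X}ke^X,\K(H_0))<\eta
\]
for all $a\in F$, $s\in L$ and $k\in C$.
\end{lemma}

\begin{proof}
Each $U_s$ normalizes $\pi(A)\cap\K(H)$, so it preserves $H_0$ and
$H_1=H_0^\perp$. Write the representation of $D=A(x)^\sim\rtimes S_x$
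as $R=R_0\oplus R_1$, and let $J$ be the preimage of $\K(H_0)$ in
$A(x)$. The ideal $J\rtimes S_x$ is killed by $R_1$ and acts
nondegenerately on $H_0$. Since $\ker R$ is prime, it follows that
$\ker R_0\subset\ker R_1$. Suppose $R_0(z)$ is compact and $\{j_n\}$ is
an approximate unit for $J$. Then $R_0(z-j_nz)\to0$, and so
$R_1(z)=\lim R_1(j_nz)=0$. Voiculescu's theorem now provides isometries
$V_m:H_1\to H_0$ with
\[
\|R_0(z)V_m-V_mR_1(z)\|\to0\quad\text{for all $z\in D$.}
\]
Taking $z\in J\rtimes S_x$ shows that $V_m^*\to0$ strongly.

Let $M$ be the strictly compact subset of $M(D)$ consisting of the
images of $F$, $F^*$, $L$ and $L\inv$. For each compact operator $e$ on
$H_1$ we have
\[
\sup_{b\in M}\|(\overline{R}_0(b)V_m-V_m\overline{R}_1(b))e\|\to0.
\]
This is because $e$ is approximated by operators $R_1(z)e$, and $Mz$ is
norm compact. Choose an approximate unit $\{e_n\}$ for $\K(H_1)$ which
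asymptotically commutes with $\overline{R}_1(M)$ uniformly, as
explained before Lemma~\ref{lem:eqlift}. If $m(n)$ grows fast enough,
then the operators $T_n=V_{m(n)}e_n$, extended by zero on $H_0$,
asymptotically commute with $\overline{R}(M)$ uniformly. Moreover
$|T_n|=e_n$, and $T_n^*\to0$ strongly.

Put $X_n=c(T_n-T_n^*)$, where $c$ is the least positive zero of the
cosine. For $\xi\in H_0$ we have $X_n\xi\to0$, so
$e^{-X_n}\xi\to\xi$. For $\xi\in H_1$, the component of $e^{-X_n}\xi$
in $H_1$ is $\cos(ce_n)\xi$, which tends to zero. Thus
$\dist(e^{-X_n}\xi,H_0)\to0$ for all $\xi\in H$. Hence
$\dist(e^{-X_n}ke^{X_n},\K(H_0))\to0$ uniformly for $k\in C$, and we
take $X=X_n$ with $n$ large.
\end{proof}

\begin{prop}
\label{prop:squeeze}
Let $I$ be an ideal in $B$ with continuous trace and finite dimensional
spectrum. Given finite sets $F\subset A$ and $G\subset I$, a compact
set $L\subset S$, and $\eta>0$, there is $w\in\Omega(I)$ such that
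\[
\|[w_t,a]\|\leq\eta,\qquad|w_t|_L\leq\eta,\qquad
\dist(w_1^*kw_1,A\cap I)\leq\eta
\]
for all $t\in[0,1]$, $a\in F$ and $k\in G$.
\end{prop}

\begin{proof}
Let $Y$ be the spectrum of $I$, and for $y\in Y$ let $U^y$ implement
the action in $\pi_y$. For $v\in\Omega(I)$ let $\delta(y,v)$ be the
supremum of the numbers
\[
\|\pi_y([v_t,a])\|\quad\text{and}\quad\|[\overline{\pi}_y(v_t),U^y_s]\|,
\qquad t\in[0,1],\ a\in F,\ s\in L\cap S_{q(y)},
\]
and put $\delta(\infty,v)=0$. This function is upper semicontinuous on
$Y^+\times\Omega(I)$. To see this for the second family, lift
$\beta_L(v_t)-\iota(v_t)\in I_L$ to a continuous path $d_t$ in
$C(L,I)$. The numbers in question are the values of the continuous
function $\|\pi_y(d_t(s))\|$ on the compact set where $y=\infty$ or
$q(y)=p(s)$. In addition $\delta$ is Lipschitz in $v$, uniformly in
$y$.

Let $O$ consist of the pairs $(y,v)$ such that $\delta(y,v)<\eta$ and
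such that for each $k\in G$ there is $c\in A\cap I$ with
$\|\pi_y(v_1^*kv_1-c)\|<\eta$. Then $O$ is open and
$O(\infty)=\Omega(I)$.

Fix $y\in Y$ and a compact set $P\subset O(y)$. By compactness there
are $\eta'\in(0,\eta)$ and a finite set $F'\subset A\cap I$ such that
every $v\in P$ satisfies the conditions defining $O(y)$ with
$\eta-\eta'$ in place of $\eta$ and with $c\in F'$. Apply
Lemma~\ref{lem:rotate} to $F\cup F'$, $L\cap S_{q(y)}$, $\eta'$ and the
compact set
\[
C=\pi_y(G)\cup\{\pi_y(v_t^*kv_t):v\in P,\ t\in[0,1],\ k\in G\}.
\]
Lift $X$ to a skew-adjoint element $X'\in I$ and put $z_t=e^{tX'}$.
Since $\pi_y(A\cap I)=\K(H_0)$, we have $z\in O(y)$. For $v\in P$ and
$\mu\in[0,1]$, the path $t\mapsto v_tz_{\mu t}$ lies in $O(y)$ because
$\overline{\pi}_y(z_\mu)$ almost commutes with $\pi_y(F')$. The path
$t\mapsto v_{\mu t}z_t$ lies in $O(y)$ by the choice of $C$. In both
cases $\delta$ stays below $\eta$. These two homotopies move $v$ first
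to $vz$ and then to $z$. Thus $O(y)$ is weakly contractible.

Lemma~\ref{lem:select} gives $w$ which lies in every $O(y)$, and the
first two estimates follow. The hereditary subalgebra $A\cap I$ is a
$C(Y^+)$-submodule of $I$. So the local approximants $c$ can be
combined by a partition of unity on $Y^+$, which gives the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We claim that for all finite sets $F\subset A$ and $G\subset B$, all
compact $L\subset S$ and all $\eps>0$ there is $v\in\Omega(B)$ with
\begin{equation}
\label{eq:goal}
\|[v_t,a]\|<\eps,\qquad|v_t|_L<\eps,\qquad\dist(v_1^*bv_1,A)<\eps
\end{equation}
for $t\in[0,1]$, $a\in F$ and $b\in G$. Let $\{I_\xi\}$ be a tame
composition series, and let $\xi$ be the least ordinal such that
\eqref{eq:goal} can be solved in $B/I_\xi$. As in the proof of
Theorem~\ref{thm:unique}, $\xi$ is not a limit ordinal.

Suppose $\xi=\zeta+1$. Passing to $B/I_\zeta$, we may assume that
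$I=I_\xi$ is itself a layer. By Lemmas~\ref{lem:lift} and
\ref{lem:eqlift}, a solution in $B/I$ lifts to $v\in\Omega(B)$
satisfying the first two inequalities in $B$. For $b\in G$ write
$v_1^*bv_1=a_b+k_b+r_b$ with $a_b\in A$, $k_b\in I$ and $\|r_b\|<\eps$.
Let $w$ be given by Proposition~\ref{prop:squeeze} for the sets
$F\cup\{a_b\}_{b\in G}$ and $\{k_b\}_{b\in G}$. Replacing $v$ by $vw$
increases the first two quantities in \eqref{eq:goal} by at most
$\eta$, and makes the third at most $\|r_b\|+2\eta$. For small $\eta$
this contradicts the minimality of $\xi$. Hence $\xi=0$ and the claim
holds.

What remains is Elliott's one-sided intertwining
\cite[Proposition 2.3.5]{rordam}, in the equivariant form found in
\cite{szabo18}. Let $\{a_j\}$ and $\{b_j\}$ be dense in $A$ and $B$,
and let $\{L_n\}$ be increasing compact sets whose interiors cover $S$.
Put $u_0=1$. Using the claim, choose inductively $v^n\in\Omega(B)$ and
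$a_{j,n}\in A$ for $j\leq n$, and set $u_{n-1+t}=u_{n-1}v^n_t$, so that
\begin{enumerate}
\item $v^n_t$ commutes to within $2^{-n}$ with $a_j$ for $j\leq n$ and
with $a_{j,m}$ for $j\leq m<n$,
\item $|v^n_t|_{L_n}<2^{-n}$, and
\item $\|u_n^*b_ju_n-a_{j,n}\|<2^{-n}$ for $j\leq n$.
\end{enumerate}
Then $\psi(a)=\lim_{r\to\infty}u_rau_r^*$ exists and defines an
isometric, $C_0(S\unit)$-linear homomorphism. Since
$\|\psi(a_{j,n})-b_j\|\leq2^{1-n}$, it is surjective. By (2), the
cocycles $s\mapsto u_n(p(s))\beta_s(u_n(p(s)))^*$ converge in norm,
uniformly on compact sets, to a continuous unitary cocycle $w$. Passing
to the limit in
\[
u_n\alpha_s(a)u_n^*=\Ad\bigl(u_n\beta_s(u_n)^*\bigr)
\bigl(\beta_s(u_nau_n^*)\bigr)
\]
gives $\psi\circ\alpha_s=\Ad w_s\circ\beta_s\circ\psi$ on each fibre.
\end{proof}

Taking $S$ to be a point we obtain the approximate Stone--Weierstrass
theorem.

\begin{corr}
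\label{cor:sw}
A subalgebra of a tame algebra is almost rich if and only if the
inclusion is approximately unitarily equivalent to an isomorphism. In
that case the equivalence can be taken to be strongly asymptotic.
\end{corr}

\begin{proof}
If the inclusion is approximately unitarily equivalent to an
isomorphism $\psi$, then $\pi|_A$ is approximately unitarily equivalent
to $\pi\circ\psi$. These representations are irreducible, and they have
distinct kernels for inequivalent $\pi$ because $B$ is type~I. The rest
is Theorem~\ref{thm:exist}.
\end{proof}

\subsection{Characterization}

The hypothesis of Corollary~\ref{cor:sw} can be checked with
$K$-theory. Let $A$ and $B$ be type~I algebras whose spectra are both
identified with a space $X$, and write $A(V)$ for the ideal associated
to an open set $V$. For $x\in X$ the sets
$V_x=X\setminus\overline{\{x\}}$ and $V_x\cup\{x\}$ are open, and the
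simple subquotient $A_{[x]}=A(V_x\cup\{x\})/A(V_x)$ is elementary.

\begin{definition}
A homomorphism $\theta:A\to B$ is {\em over $X$} if
$\theta(A(V))\subset B(V)$ for all open $V$. It is a {\em weak
equivalence} if in addition $K_0(A_{[x]})\to K_0(B_{[x]})$ is an
isomorphism for every $x\in X$.
\end{definition}

\begin{theorem}
\label{thm:class}
Let $A$ and $B$ be type~I algebras with spectrum $X$, and suppose $B$
is tame.
\begin{enumerate}
\item Let $\theta:A\to B$ be a weak equivalence. If $A$ has no nonzero
unital quotient, or if $\theta$ is nondegenerate, then $\theta$ is
strongly asymptotically unitarily equivalent to an isomorphism over
$X$. In all cases $A\otimes\K\cong B\otimes\K$.
\item If $A$ has no nonzero unital quotient, then the strong asymptotic
unitary equivalence classes of isomorphisms over $X$ are in natural
bijection with the path components of the space of weak equivalences
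$A\to B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ and $\pi$ be the irreducible representations of $A$ and
$B$ at $x$. A weak equivalence takes minimal projections of $A_{[x]}$
to minimal projections of $B_{[x]}$, and $\pi\circ\theta$ vanishes on
$A(V_x)=\ker\sigma$. Hence $\pi\circ\theta\cong\sigma\oplus\rho$, where
$\rho$ vanishes on $A(V_x\cup\{x\})=\sigma\inv(\K)$. In particular
$\ker(\pi\circ\theta)=\ker\sigma$. So $\theta$ is injective, and
different points of $X$ give different kernels.

If $\theta$ is nondegenerate, then Voiculescu's theorem shows that
$\sigma\oplus\rho$ is approximately unitarily equivalent to $\sigma$.
If $A$ has no nonzero unital quotient, then no operator $1+\sigma(a)$
is compact, and we reach the same conclusion by applying the theorem to
$\widetilde{A}$. In both cases $\theta(A)$ is almost rich and
Corollary~\ref{cor:sw} applies. The resulting isomorphism is over $X$
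because it is a limit of conjugates of $\theta$. The last assertion of
(1) follows by considering $\theta\otimes\id_\K$.

For (2), a strong asymptotic unitary equivalence gives a homotopy
through weak equivalences. So the natural map is well defined, and it
is surjective by (1). The computation of $\ker(\pi\circ\theta)$ shows
that any homotopy of weak equivalences is ideal preserving. Thus the
map is injective by Corollary~\ref{cor:unique}.
\end{proof}

Applying Theorem~\ref{thm:class}(1) to the embedding of $B$ as a corner
of $B\otimes\K$, we obtain the following

\begin{corr}
\label{cor:stable}
A tame algebra is stable if and only if it has no nonzero unital
quotient.
\end{corr}

For continuous trace algebras this is the triviality theorem of Dixmier
and Douady \cite{dd}; compare also Robert's stability criterion for
algebras of finite nuclear dimension \cite{robert}. Next, observe that
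the automorphisms which fix the spectrum of $B$ are exactly the
pointwise unitary actions of $\mathbb{Z}$. Any path of these is ideal
preserving, so Corollary~\ref{cor:unique} gives the following

\begin{corr}
\label{cor:aut}
Two pointwise unitary automorphisms of a tame algebra are homotopic
through pointwise unitary automorphisms if and only if they are
strongly asymptotically unitarily equivalent.
\end{corr}

\subsection{Counterexamples}

We finish by showing that the dimension hypothesis cannot be removed.
The construction follows the nontrivial fields of Hilbert spaces in
\cite{dd}. Let $Y$ be the product of countably many $2$-spheres, let
$\Lambda_n$ be the pullback of the tautological line bundle on the
$n$th factor, and let $\mcal{E}$ be the Hilbert $C(Y)$-module
$\bigoplus_n\Gamma(\Lambda_n)$. Every element of $\mcal{E}$ vanishes
somewhere. Otherwise, by compactness, some
$\Lambda_1\oplus\dots\oplus\Lambda_N$ would have a nowhere vanishing
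section, whereas its Euler class is nonzero.

\begin{example}
Let $\{\lambda_n\}$ be dense in $[0,1]$, and let
$h_t=t\oplus\bigoplus_n\lambda_n$ act on $C(Y)\oplus\mcal{E}$. The
algebra $B=C^*(1,h_0)+\K(C(Y)\oplus\mcal{E})$ is type~I with two
layers, and it contains every $h_t$. Define $\phi_t:C[0,1]\to B$ by
$\phi_t(f)=f(h_t)$. This homotopy is constant modulo the compact
operators and faithful in the fibre over each point of $Y$, so it is
ideal preserving. Let $u\in B$ be unitary and put $\xi=u^*(1\oplus0)$.
Then $\xi$ is a field of unit vectors fixed by $u^*h_1u$, while
$h_0\xi$ vanishes at any point where the $\mcal{E}$-component of $\xi$
does. Hence $\|u^*h_1u-h_0\|\geq1$, and $\phi_0$ and $\phi_1$ are not
even approximately unitarily equivalent.
\end{example}

\begin{example}
The subalgebra $A=\mathbb{C}1+\K(\mcal{E})$ is almost rich in
$B=\mathbb{C}1+\K(\mcal{E}\oplus\ell^2(C(Y)))$. An isomorphism between
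them would match the kernels of their unique characters, and by
Kasparov's stabilization theorem would give
$\K(\mcal{E})\cong C(Y)\otimes\K$. Then, for some line bundle $\Lambda$,
the module $\mcal{E}$ would contain $\Gamma(\Lambda)^{\oplus N}$ for
every $N$. Since $Y$ is compact, $\Lambda^{\oplus N}$ has a nowhere
vanishing section for large $N$. Thus $A$ and $B$ are not isomorphic.
\end{example}

\begin{remark}
Nor can Theorem~\ref{thm:unique} be extended to all nuclear targets of
finite nuclear dimension. If $h$ is a positive element with spectrum
$[0,1]$ in a UHF algebra, then $f\mapsto f(h^{1+t})$ is an ideal
preserving homotopy along which the trace changes.
\end{remark}

\begin{remark}
We close by relating these results to \cite{pr80,pr84,goehle}. If $B$
is a stable continuous trace algebra with spectrum $X$, then the
homotopy classes in Corollary~\ref{cor:aut} form the group
$H^2(X;\mathbb{Z})$. The class of an automorphism is that of the
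principal circle bundle given by the spectrum of its crossed product,
and automorphisms in the same class are exterior equivalent.
Corollary~\ref{cor:aut} shows that homotopy is still the complete
invariant, now for asymptotic equivalence, when there is no bundle to
classify. Theorem~\ref{thm:exist} complements the classification in
\cite{goehle} rather than containing it, since it starts from a
comparison map. When the spectrum is Hausdorff, a nondegenerate almost
rich subalgebra is the whole algebra by Kaplansky's theorem. For
nondegenerate inclusions the content of Theorem~\ref{thm:exist}
therefore lies entirely in the non-Hausdorff case.
\end{remark}

\end{document}
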